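# Unified Bound Heaps with Triply Logarithmic DecreaseKey on Pointer Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heap has the *unified bound* if `Push` takes amortized constant time and popping an item $x$ takes amortized $O(1+\log u+\log t)$ time whenever an item pushed $u$ steps away from $x$ was popped $t$ pops ago. This bound implies the working-set and stack-like bounds. Rutschmann recently constructed a heap that attains it, but that heap has no fast `DecreaseKey`. The known heaps with a fast `DecreaseKey` are only known to attain weaker bounds. We show that the two guarantees are compatible. We give a deterministic, linear-space pointer machine heap that has the unified bound and supports `DecreaseKey` in amortized $O(\log\log\log n)$ time. As a consequence, Dijkstra's algorithm can exploit a predicted vertex order, paying the unified bound of the prediction plus $O(m\log\log\log n)$. Whether constant time is possible remains open.

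## 1 Introduction

Many graph algorithms lower the priority of an item far more often than they extract a minimum. Fibonacci heaps [7] are built for this imbalance: `Push` and `DecreaseKey` take amortized constant time, and only `Pop` takes logarithmic time. That logarithm is necessary in the worst case, since a heap can sort. It is not necessary when the order of the pops is related to the order of the pushes.

**Adaptive bounds.** There are three increasingly strong ways to measure this relation.

- The *working-set bound* of Iacono [12] charges a popped item the logarithm of the number of pushes during its lifetime.
- The *stack-like bound* of Elmasry [5] counts only the younger items that are still present. Elmasry, Farzan and Iacono [6] extend it to count from either end of the push order.
- The *unified bound*, carried over from dictionaries [1, 13] to heaps by Rutschmann [16], makes an item cheap if it is close in the push order to any recently popped item.

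The unified bound implies the working-set bound [16] and, as noted in [8], the stack-like bound. The gap can be large. Push $n$ values that increase from the middle of the push order outwards, and then pop them all. The unified bound is $O(n)$, whereas the others are $\Theta(n\log n)$.

**Adaptive bounds with DecreaseKey.** Elmasry, Farzan and Iacono [6] asked whether their adaptive bounds can coexist with a constant-time `DecreaseKey`. For the working-set bound this was achieved on the word RAM by Haeupler, Hladík, Rozhoň, Tarjan and Tětek [9], and more simply in [11]. Van der Hoog, Iacono, Rotenberg and Rutschmann [10] obtain inverse-Ackermann time on a pointer machine. Haeupler, Hladík, Rozhoň and Tarjan [8] reach the stack-like bound with constant-time `DecreaseKey` and $o(\log^* n)$-time `Push`.

The unified bound has not been combined with a fast `DecreaseKey`. As pointed out in [8], Rutschmann's heap is not known to support the operation faster than by deleting and reinserting the item.

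**Our results.** We give a heap with the unified bound, including constant-time `Push`, whose `DecreaseKey` takes amortized $O(\log\log\log n)$ time. To our knowledge, no sublogarithmic bound was known in any machine model. The heap also deletes arbitrary items within the unified bound. We do not reach the constant time that is known for weaker bounds, and we prove no lower bound.

Our starting point is the design of [10]. There, Fibonacci heaps of rapidly growing sizes sit below an index in which lowering an entry is almost free, while raising an entry is expensive and is paid for by a `Pop`. We use that index, and we impose the same asymmetry on every node of a tree of blocks.

Several other ingredients are known. Doubly exponential scales are the standard route to unified bounds [1, 4, 13]. Binary search along a chain of nested minima is Pettie's technique for split-findmin [15]. Leaving updates at inner nodes recalls buffer trees [18].

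The new step concerns decreased values. We leave each one at the highest block whose minimum it beats, where such values form a sorted list at no cost. A charging argument then lets us empty these lists without moving their contents down one level at a time.

## 2 Preliminaries

**Pointer machines.** We use the model of Tarjan [17]. Memory consists of nodes with constantly many fields, and nodes are reached only by following pointers. A field holds a pointer, a value, or a counter with logarithmically many bits. Values are only copied and compared.

Logarithms are binary, $\log\log\log n$ is understood to be at least $1$, and $\alpha$ is the inverse-Ackermann function.

**Defining heaps.**

**Definition 1.** A *heap* stores items, each with a value from a linearly ordered universe. It supports:

- `MakeHeap`(), which creates an empty heap;
- `Push`($x$), which adds the item $x$;
- `Peek`() and `Pop`(), which report, respectively remove, the item of least value;
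- `Delete`($x$), which removes $x$, given a pointer to it;
- `DecreaseKey`($x,v$), which replaces the value of $x$ by a smaller value $v$, given a pointer to $x$.

A *removal* is a `Pop` or a `Delete`. We break ties by push order, so different items never have equal values. Every stored copy of a value points to its item. The symbol $\infty$ exceeds all values and is the minimum of the empty set.

**Fibonacci heaps and jump pointers.** We use two standard pointer machine tools.

A *strict Fibonacci heap* [3] with $k$ elements supports insertion, finding the minimum and decreasing a key in worst-case $O(1)$ time. It supports deletion in worst-case $O(1+\log k)$ time.

*Jump pointers* [14] add one pointer to each node of a rooted tree, in $O(1)$ time when the node is attached as a leaf. Suppose that a predicate holds on a nonempty initial part of the path from a node of depth $D$ to the root, and fails on the rest. Then the last node of that part can be found with $O(1+\log D)$ steps and evaluations of the predicate.

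**Unified bound heaps.**

**Definition 2** (following [16]). Let $a(x)$ be the number of pushes before the push of $x$. Let $b(x)$ be the number of removals before the removal of $x$. Put $U(x)=1$ if $b(x)=0$, and otherwise
$$U(x)=\min_{y:\ b(y)<b(x)}\Big(1+\log|a(x)-a(y)|+\log\big(b(x)-b(y)\big)\Big).$$
A heap has the *unified bound* if `Push` takes amortized $O(1)$ time and removing $x$ takes amortized $O(U(x))$ time.

A `DecreaseKey` changes neither $a(x)$ nor the count of removals. All amortized bounds refer to sequences that start with an empty heap.

**Theorem 3.** *There is a deterministic pointer machine heap that uses $O(n+1)$ space, where $n$ is its current size, and supports:*

- *`MakeHeap` and `Peek` in worst-case $O(1)$ time,*
- *`Push` in amortized $O(1)$ time,*
- *`DecreaseKey` in amortized $O(\log\log\log n)$ time, and*
- *`Pop` and `Delete` in amortized $O(U(x))$ time, where $x$ is the removed item.*

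**Corollary 4.** *Let $G$ be a directed graph with $n$ vertices, $m$ edges and positive weights, in which every vertex is reachable from the source. Let $\pi$ be any given numbering of the vertices by $1,\dots,n$. Let $v_1,\dots,v_n$ be the vertices in order of distance, with ties broken by $\pi$. Dijkstra's algorithm can be run in time*
$$O\Big(m\log\log\log n+\sum_{i=2}^{n}\min_{k<i}\big(1+\log|\pi(v_i)-\pi(v_k)|+\log(i-k)\big)\Big).$$

*Proof.* Push all vertices in the order $\pi$, giving the source the value $0$ and the others a placeholder larger than every distance. The algorithm then performs at most $m$ `DecreaseKey` operations and pops $v_1,\dots,v_n$ in this order. Apply Theorem 3. ∎

For example, the sum is $O(n)$ if $\pi$ is obtained from the true order by cutting it into $O(n/\log n)$ pieces, and then reversing and rearranging the pieces arbitrarily. Benomar and Coester [2] study Dijkstra's algorithm with a different kind of prediction, one for the rank of each tentative distance.

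## 3 A unified bound heap

Let $N$ be the number of pushes so far. In this section and the next we prove Theorem 3 with $N$ in place of $n$. Section 5 removes the difference.

Put $s_j=2^{2^j-1}$, so that $s_0=1$, $s_1=2$ and $s_2=8$. We use that, for $j\ge1$,
$$s_j=2s_{j-1}^2,\qquad \log s_j<2^j\le 2s_{j-1},\qquad\text{and}\qquad \sum_{i\ge1}\frac{2^i}{s_{i-1}}=O(1).\tag{1}$$
Let $J\ge1$ be the least integer with $s_J>N$. Then $J=O(\log\log N)$.

**Blocks.** Item $x$ occupies position $a(x)$. For $1\le j\le J$, the *blocks of level $j$* are the intervals $[is_j,(i+1)s_j)$, for integers $i\geq 0$, that start at or before position $N$. The one that contains $N$ is *current*, and the others are *complete*. The blocks of level $0$ are the items in the heap. Containment arranges all blocks in a tree of height $J$ with $O(N+1)$ nodes.

Each block is *open* or *closed*. A closed block is represented in its parent by a single key. Removing an item opens its ancestors, and opening a block of level $j$ costs $O(2^j)$. The block then stays open for a while, which makes nearby removals cheap.

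**A naive implementation.** If every closed block stores its exact minimum, then `DecreaseKey` may have to update $J$ ancestors. This gives $O(\log\log N)$ time. The stored minima are monotone along a root path, so binary search finds the highest affected ancestor in $O(\log J)$ time. Two obstacles remain.

1. There is no time to write the new value into the affected blocks below that ancestor.
2. If we leave the value at that ancestor, it has to come down when the ancestor opens. Moving it one level per opening again costs $J$ in total.

### 3.1 Our pointer machine implementation

We use the following result as a black box.

**Theorem 5** (Index structure [10]). *A pointer machine can maintain values $I[1],\dots,I[J]$ with the following worst-case times: $O(J)$ to append a value, $O(1)$ to find the minimum, $O(\alpha(j))$ to decrease $I[j]$, and $O(j)$ to change $I[j]$ arbitrarily. The last two operations are given a pointer to $I[j]$.*

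We store the following.

- Every block has a parent pointer and a jump pointer. Every closed block $B$ has a key $\mu(B)$.
- Every block $B$ of positive level has a strict Fibonacci heap $H(B)$ of its closed children, keyed by $\mu$. It also has a doubly linked list $L(B)$ of *entries* $(x,v)$, where $x$ is an item and $v$ is a value. An item points to its entry, if it has one.
- Every open block $B$ has two *handles*, with keys $h(B)$ and $\ell(B)$. They stand for $H(B)$ and $L(B)$ respectively.
- For each level $j\ge1$, a strict Fibonacci heap $F_j$ holds the handles of that level, and $I[j]$ is its minimum. We also keep a list of the complete open blocks of the level, and counters that detect when the number of pushes or removals is a multiple of $s_j$.

Write $\tau$ for the least key of any handle, and $v^*$ for the least value of any item in the heap. We maintain four invariants.

- **(I1)** Items are closed, current blocks are open, and the parent of an open block is open.
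- **(I2)** Every list $L(B)$ is sorted by increasing value. For each item $x$, either $\mu(x)$ is its value and it has no entry, or it has exactly one entry. That entry holds the value of $x$ and lies in the list of an ancestor of $x$.
- **(I3)** If $B$ is closed and has positive level, then $\mu(B)$ is at most every key in $H(B)$ and every value in $L(B)$. If $B$ is open, then $h(B)$ is the least key in $H(B)$, and $\ell(B)$ is at most every value in $L(B)$.
- **(I4)** If $B$ is closed, then $\mu(B)$ is $\infty$, or it is a present or former value of an item in $B$ that is still in the heap. For an item $x$, the key $\mu(x)$ is finite.

**Lemma 6.** *If (I1)–(I4) hold, then $\tau\le v^*\le h(B)$ for every open block $B$.*

*Proof.* Values only decrease, so (I4) gives $\mu(A)\ge v^*$ for all closed $A$. Hence $h(B)\ge v^*$.

Now let $x$ have value $v^*$. If $x$ has an entry in an open block $B$, then $\ell(B)\le v^*$. Otherwise some closed block $A$, namely $x$ or the block that holds its entry, has $\mu(A)\le v^*$. By (I3), $\mu$ does not increase along the closed ancestors of $A$. The highest of these has an open parent $P$, and $h(P)\le v^*$. ∎

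Between operations we additionally maintain:

- **(I5)** $\ell(B)\ge v^*$ for every open block $B$.

Together with Lemma 6, this gives $\tau=v^*$.

**Flushing.** To *flush* level $j\ge1$ is to close all of its complete open blocks. We flush level $j$

- after every removal that makes the number of removals a multiple of $s_j$, and
- after every push that makes $N$ a multiple of $s_{j+1}$.

Whenever level $j$ is due, so are all lower levels, and we flush them in increasing order. Thus a block has no open children when it closes, and (I1) is preserved.

Between two flushes of level $j$, at most $s_j$ of its blocks are opened, since a removal opens at most one. At most $s_{j+1}/s_j=2s_j$ of its blocks become complete. Therefore $|F_j|=O(s_j)$, and also $|H(B)|\le s_j$ for $B$ of level $j$. By (1), any single update to $H(B)$, $F_j$ or $I[j]$ takes $O(2^j)$ time.

**Subroutines.** Let $B$ have level $j\ge1$. Each subroutine keeps the heaps $F_i$ and the index up to date.

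`Open`($B$) applies to a closed block with an open parent $P$. Delete $B$ from $H(P)$ and recompute $h(P)$. Create the handles of $B$, keyed by the minima of $H(B)$ and $L(B)$. This takes $O(2^j)$ time.

`Close`($B$) deletes the handles of $B$ and sets $\mu(B)$ to the minimum over $H(B)$ and $L(B)$. It then inserts $B$ into the heap of its parent $P$ and recomputes $h(P)$. This takes $O(2^j)$ time.

`Lower`($A,v$) applies to a closed block $A$ with $v<\mu(A)$. Set $\mu(A)=v$ and decrease this key in the heap of the parent $P$. If $P$ is open and $v<h(P)$, decrease $h(P)$ too. This takes $O(1)$ time if $P$ is closed, and $O(\alpha(i))$ time if $P$ is open and has level $i$.

`Drain`($B$) applies to an open block. To *register* an entry $(x,v)$ of $L(B)$, remove it from the list and walk up from $A=x$, calling `Lower`($A,v$) for as long as $A$ is closed and $v<\mu(A)$. The drain registers entries from the front of $L(B)$, one after another. It stops once the list is empty or it has made at least $2^j$ calls to `Lower`, and it always finishes the entry it is working on. Finally, it sets $\ell(B)$ to the least value left in $L(B)$.

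`Open`, `Close` and `Drain` preserve (I1)–(I4). For `Drain`, note that a registration makes $\mu(x)$ the value of $x$. It stops only at an open block or at a block whose key is already at most $v$.

**Operations.** `MakeHeap` creates one empty open block of level $1$.

**`Peek`:** Find $\tau$ through the index and report its item. This is correct because $\tau=v^*$.

**`Push`($x$):** Set $\mu(x)$ to the value of $x$, insert $x$ into the heap of the current level-$1$ block, and update that block's handle. Increment $N$. If now $N=s_J$, add a new open root, extend the index, and recompute all jump pointers. For each level $j\geq1$ with $s_j\mid N$, from the top down, create a new current block that is empty and open. Then flush the levels that are due.

**`DecreaseKey`($x,v$):** Remove the entry of $x$, if there is one, without changing any key. Consider the predicate "$A$ is closed and $v<\mu(A)$". It holds at $A=x$ by (I4). By (I1) and (I3), it holds on an initial part of the path from $x$ to the root and fails on the rest. Use the jump pointers to find the last block $A$ on which it holds, and call `Lower`($A,v$). If $A\neq x$, put the entry $(x,v)$ at the front of $L(A)$.

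The list stays sorted, because $v$ is below the old key $\mu(A)$, which was at most every value in $L(A)$. If the parent of $A$ is closed, then its key is at most $v$ by the choice of $A$. So (I1)–(I4) hold afterwards, although the blocks below $A$ have not been told about $v$. The time is $O(1+\log J+\alpha(J))=O(\log\log\log N)$.

Neither `Push` nor `DecreaseKey` raises $v^*$, lowers a key $\ell(B)$, or creates a finite one. Hence both preserve (I5).

**`Delete`($x$):**

1. Walk up to the lowest open ancestor of $x$. Open the closed ancestors of positive level, from the top down.
2. Delete $x$ from the heap of its parent and update the parent's handle. Remove the entry of $x$, if there is one.
3. Flush the levels that are due.
4. While $\tau$ is finite and the least handle is the handle $\ell(B)$ of some block $B$, call `Drain`($B$).

After step 1 no closed block of positive level contains $x$, so step 2 preserves (I4). Each drain removes an entry or sets $\ell(B)=\infty$, so step 4 terminates. At that point $\tau$ is $\infty$ or a key $h(B)$. Thus $\tau\ge v^*$ by Lemma 6, which restores (I5).

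**`Pop`:** Call `Peek`, and delete the reported item.

**Running time.** Consider any sequence of operations with $N$ pushes in total. Let $o_j$ be the number of calls to `Open` on level $j$, and put
$$W=\sum_{j\ge1}2^j o_j.$$

Creating blocks and maintaining the counters takes $O(N+1)$ time. So does adding new roots, since the values $s_J$ grow at least geometrically. Steps 1 and 2 of all removals take $O(N+W)$ time.

Only complete blocks are closed, and each closing follows the creation or an opening of the same block. Hence level $j$ has at most $o_j+N/s_j$ closings. By (1), all flushes take $O(N+W)$ time.

It remains to bound the drains and $W$. We prove the following two lemmas in Section 4.

**Lemma 7.** *All drains together take $O(W)$ time, plus $O(1+\log j)$ time for each entry that is created in a block of level $j$.*

**Lemma 8.** *$W=O\big(N+\sum_x U(x)\big)$, where the sum is over all removed items.*

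Each `DecreaseKey` creates at most one entry, on a level $j\le J$, and can pay its share of Lemma 7. The two lemmas therefore give Theorem 3 with $N$ in place of $n$.

## 4 Paying for drains and openings

### 4.1 Proving Lemma 7

Consider a drain of a block $B$ of level $j$. Call its number of `Lower` calls its *work*. One registration makes at most $j$ calls, since $B$ is open. So the work is at most $2^j+j$.

Only the last call of a registration can involve an open parent, and that parent has level at most $j$. The drain therefore takes $O(2^j)$ time, plus $O(\alpha(j))$ time per registered entry. An entry never moves to another list and is registered at most once, so it can pay the second term. We have to pay $O(2^j)$ for each drain.

An *open period* of $B$ is a maximal time interval in which $B$ is open. During such a period, no entry is added to $L(B)$, and only drains change $\ell(B)$. If the period begins with the creation of $B$, then $\ell(B)=\infty$ throughout and there are no drains. Otherwise it begins with `Open`($B$), and we charge the first drain of the period to this call. These charges sum to $O(W)$.

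Now let $D'$ be a later drain of $B$, and let $D$ be the preceding drain of $B$ in the same open period. We make three observations.

1. *The work of $D$ is at least $2^j$.* Otherwise $D$ would have emptied the list and set $\ell(B)=\infty$, and $D'$ would not take place.

2. *Every item registered by $D$ is removed before $D'$.* Let $u$ be the key $\ell(B)$ set by $D$. The list is sorted, so each item registered by $D$ has a value below $u$, and keeps such a value for as long as it is in the heap. When $D'$ starts, Lemma 6 gives $u=\tau\le v^*$. So none of these items is left.

3. *$D$ calls `Lower` at most once on any block.* After `Lower`($A,v$) we have $\mu(A)=v$, and all later entries have larger values.

By the first observation, we can pay for $D'$ by charging $O(1)$ to each call `Lower`($A,v$) made by $D$. Let $i$ be the level of $A$.

If $i\le\log j$, we pass the charge to the entry that was being registered. An entry receives at most $1+\log j$ such charges.

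Suppose that $i>\log j$, so that $i\ge1$. The block $A$ is closed during $D$, and it contains an item that is removed before $D'$ by the second observation. All ancestors of an item are open when it is removed. Hence `Open`($A$) is called between $D$ and $D'$, and we pass the charge to the first such call.

Fix one call `Open`($A$) on level $i$. It is charged only on behalf of ancestors $B$ whose level satisfies $j<2^i$, and there are fewer than $2^i$ of these. For a fixed $B$, the time intervals between consecutive drains are disjoint, so the call lies in at most one of them. By the third observation, it receives at most one charge on behalf of $B$. Thus it receives fewer than $2^i$ charges in total, and these charges sum to $O(W)$. ∎

### 4.2 Proving Lemma 8

We derive the lemma from a statement about points in the plane. A *cell of level $j$* is a square $[ps_j,(p+1)s_j)\times[qs_j,(q+1)s_j)$ with integers $p$ and $q$.

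**Lemma 9.** *Let $z_0,\dots,z_{R-1}$ be integer points, where $R\le N$ and $z_t$ has second coordinate $t$. Let $d_0,\dots,d_{R-1}\ge1$. Suppose that for each $t$, either $t<d_t$, or some earlier point differs from $z_t$ by at most $d_t$ in both coordinates. Let $c_j$ be the number of cells of level $j$ that contain a point. Then*
$$\sum_{j\ge1:\ s_j\le N}2^jc_j=O\Big(N+\sum_t\log d_t\Big).$$

**Showing that Lemma 9 implies Lemma 8.** Map each removed item $x$ to the point $(a(x),b(x))$. Put $d_0=1$. For $t=b(x)>0$, let $y$ attain the minimum in $U(x)$, and put
$$d_t=\max\{|a(x)-a(y)|,\ b(x)-b(y)\}.$$
The hypothesis of Lemma 9 holds, and $\log d_t\le U(x)$.

Only complete blocks are opened, so $o_j=0$ unless $s_j\le N$. Assign each opening on level $j$ to the level-$j$ cell of the removal that caused it. Two openings in the same cell concern the same block, and no removal-triggered flush of level $j$ lies between them. So a push-triggered flush closed the block in between.

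There are at most $N/s_{j+1}$ such flushes. Each closes at most $s_j$ blocks whose open period began with a call to `Open`. Hence
$$o_j\le c_j+s_j\cdot N/s_{j+1}\le c_j+N/s_j.$$
Multiply by $2^j$ and sum over $j$. Lemma 9 and (1) give Lemma 8. ∎

**Proof of Lemma 9.** Fix $j$. Whenever $d_t\le s_{j-1}$ and $z_t$ has an earlier point as in the hypothesis, join $z_t$ to one such point. This defines a forest. Each root has $d_t>s_{j-1}$ or $t<d_t\le s_{j-1}$. So there are at most $r_j+s_{j-1}$ trees, where $r_j$ counts the indices $t$ with $d_t>s_{j-1}$.

A tree with $k$ points has a walk of $2(k-1)$ steps that visits all of them. Cut this walk into at most $1+k/s_{j-1}$ pieces of at most $2s_{j-1}$ steps each. One step changes each coordinate by at most $s_{j-1}$. Within a piece, each coordinate therefore varies by at most $2s_{j-1}^2=s_j$, and so the piece meets at most four cells. It follows that
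$$c_j\le4\big(r_j+s_{j-1}+N/s_{j-1}\big).$$

We multiply by $2^j$ and sum the three terms separately.

- The index $t$ contributes to $r_j$ only if $2^{j-1}<1+\log d_t$. Hence $\sum_j2^jr_j\le4\sum_t(1+\log d_t)$.
- By (1), $2^js_{j-1}\le s_j$. The numbers $s_j\le N$ sum to at most $2N$.
- By (1), $\sum_j2^jN/s_{j-1}=O(N)$. ∎

## 5 A size-aware DecreaseKey operation

So far, the space and the cost of `DecreaseKey` depend on the number of pushes $N$, which may be much larger than the current size $n$. We fix this by rebuilding, and we check that rebuilding does not harm the unified bound.

Whenever a removal leaves $n<N/2$, we discard the structure. We push the remaining items, with their current values and in their original order, into a new one. This takes $O(N)$ time and starts a new *phase*. Within a phase, $N$ counts the pushes of that phase, including these initial ones, and positions and removals are numbered from zero. Between operations we now have $N\le2n$. So the space is $O(n+1)$, and `DecreaseKey` costs amortized $O(\log\log\log n)$ time.

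Lemma 7 applies to each phase as it stands. For Lemma 8, take an item $x$ that is removed in the phase, and let $t$ be the number of its removal within the phase. Define $y$ and $d_t$ from the *original* numbers $a$ and $b$, as in Section 4.2. The very first removal has $d_0=1$ as before. For any other removal there are two cases.

- If $y$ is removed in the same phase, then renumbering does not increase the distance between the positions of $x$ and $y$. It also preserves $b(x)-b(y)$.
- If $y$ was removed in an earlier phase, then $t<b(x)-b(y)\le d_t$.

In both cases the hypothesis of Lemma 9 holds. Apart from the cost of its `DecreaseKey` operations, a phase thus takes $O(N+\sum_xU(x))$ time. Here $N$ is its final push count, and the sum is over the items it removes.

Every phase but the last contains more than $N/2$ removals. In the last phase, $N$ is at most the total number of `Push` operations. Hence the terms $O(N)$ amount to $O(1)$ per `Push`. This completes the proof of Theorem 3. ∎

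A `DecreaseKey` in our heap determines which of $J$ nested keys the new value beats, and this takes about $\log J$ comparisons in the worst case. To obtain a constant-time `DecreaseKey` from this approach, one would have to leave that question unanswered for most values. Whether this can be done in constant time per operation remains open.
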